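\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\def\U{{\bf U}}
\def\V{{\bf V}}
\def\K{{\bf K}}
\def\F{{\bf F}}
\def\X{{\bf X}}
\def\bfH{{\bf H}}
\def\bfL{{\bf L}}
\def\cL{{\cal L}}
\def\Tr{\operatorname{Tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Stable Fuzzy Horizons:\\ the Exact Extremality Bound at Finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fuzzy sphere model of a black hole horizon is extended to axisymmetric
horizons with arbitrary shape, rotation and charge distribution, and is given a
matrix version of the stability operator of a marginally trapped surface.
For every matrix size $N=2k+1$ and every non-negative cosmological constant we
determine exactly which angular momenta and charges a stable horizon can carry.
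The horizon of maximal angular momentum is unique and is constructed explicitly.
The sharp classical area--angular momentum--charge inequality holds with an extra
factor $1-1/N^2$, and is recovered as $N\to\infty$. With area quantum
$4\pi l_P^2$ the rule $j_{max}=k$, which Dolan assumed, becomes a consequence of
stability, and infinitely many charged levels of his mass spectrum are excluded.
\end{abstract}

\section{Introduction}

Bekenstein argued that the area of a black hole should have an equally spaced
spectrum \cite{Bekenstein}. Dolan \cite{Dolan} realised such a spectrum
geometrically by replacing the horizon with a fuzzy sphere \cite{Madore} made of
$N=2k+1$ cells. In units with $G_N=c=4\pi\epsilon_0=1$ the area is
\beq
\bar A:={A\over 4\pi}=N\ell^2,\qquad \ell^2=\bar a\hbar ,
\eeq
with $\bar a$ a numerical constant. He showed that a large Schwarzschild horizon
is then locally a non-commutative plane. To treat rotation he assumed that the
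largest spin of the hole is $j_{max}=k$, which led to $\bar a=1$, and to treat
charge he substituted quantum numbers into the classical Kerr--Newman bound
\beq
4J^2+Q^4\le\bar A^2,\qquad Q^2=Q_e^2+Q_m^2 .
\label{KNbound}
\eeq
The matrices in \cite{Dolan} describe only a round sphere, with no rotation or
charge, so neither bound could be derived from them. Our purpose is to put
rotation and charge into the matrix geometry and find the bound that it implies.

Classically (\ref{KNbound}) is now known to hold for every stable axisymmetric
marginally outer trapped surface when the dominant energy condition is satisfied
\cite{HAC,DainReiris,GJR}. The sharp version with a cosmological constant
$\Lambda>0$ is due to Gabach Cl\'ement, Reiris and Simon for $Q=0$ \cite{GRS} and
to Bryden and Khuri in general \cite{BK}. It can be written
\beq
4J^2\le\bar A^2\,(1-\lambda-q)\Bigl(1-{\lambda\over3}+q\Bigr),
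\qquad \lambda:=\Lambda\bar A,\quad q:={Q^2\over\bar A}.
\label{classical}
\eeq

On the quantum side, reduced phase space methods give area spectra which take the
classical extremal area as an input \cite{Reduced}, and in loop quantum gravity
the angular momentum has been bounded by the spins puncturing the horizon
\cite{Loop}. Chu has obtained a rotating fuzzy ellipsoid from a matrix quantum
mechanics in which $A\propto N^2$, matching the Kerr mass for large $N$ and slow
rotation \cite{ChuKerr}, and has studied charge and fluctuations of the round
solution in the same model \cite{Chu26}. We know of no earlier counterpart of
(\ref{classical}) for a finite matrix geometry.

With the definitions of section \ref{Distorted}, we prove that every stable
axisymmetric fuzzy horizon satisfies
\beq
4J^2\le\Bigl(1-{1\over N^2}\Bigr)\bar A^2\,(1-\lambda-q)
\Bigl(1-{\lambda\over3}+q\Bigr)
\label{closed}
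\eeq
for either sign of $\Lambda$, and that this implies (\ref{classical}).
For $\Lambda\ge0$ we obtain the complete answer. A stable horizon of size $N$
with given $Q_e$, $Q_m$ and $J$ exists if and only if $\lambda+q\le1$ and
\beq
|J|\le J_{max}:=\ell^2\inf_{b>0}\Phi(b),
\label{exact}
\eeq
where
\beq
\Phi(b)={k(k+1)(1-\lambda/3)+b^2(1-\lambda)\over 2b}
-{Nq\over2}\cot\Biggl(\sum_{m=-k}^k\arctan{b\over m^2+b^2}\Biggr).
\label{Phi}
\eeq
Up to gauge, exactly one stable horizon with these charges has $J=J_{max}$.
In particular, when $Q=\Lambda=0$,
\beq
J_{max}^2=\bar a^2\,k(k+1)\,\hbar^2 .
\label{casimir}
\eeq
Thus the $SU(2)$ Casimir appears as the result of a maximisation over all horizon
shapes, although the maximising horizon has only axial symmetry.

Section \ref{Distorted} defines the matrix geometry and establishes its classical
limit. Section \ref{Rotating} derives (\ref{casimir}) and the fuzzy extremal Kerr
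horizon, and section \ref{Charged} derives (\ref{closed}) and (\ref{exact}).
The consequences for the mass spectrum are given in section \ref{Spectrum}, and
section \ref{Conclusions} collects the results and their limitations.

\section{Distorted Black Holes}
\label{Distorted}

We first write the classical data in a convenient form. An axisymmetric metric on
the sphere can be expressed in terms of an area co-ordinate $x$ \cite{AEPV},
\beq
ds^2=\bar A\Bigl({dx^2\over p(x)}+{4p(x)\over N^2}\,d\phi^2\Bigr),
\qquad |x|\le {N\over2},
\eeq
with $p(\pm N/2)=0$ and $p'(\pm N/2)=\mp N$. A unit interval of $x$ is a belt of
area $4\pi\ell^2$, and the round sphere has $p=N^2/4-x^2$. The Gauss curvature is
$K/\bar A$, where $K=-p''/2$ and $\int K\,dx=N$. After a boost of the null normals
the connection on the normal bundle takes the form $(2w(x)/N)\,d\phi$. We combine
the normal electric and magnetic fields into $f=\ell(E+iB)$. With a suitable
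orientation, the charges and the total angular momentum of \cite{GJR,BK} are
\beq
Q_e+iQ_m=\ell\int f\,dx,\qquad
{J\over\ell^2}={1\over N}\int w\,dx+\iint_{x<x'}\im\bigl(\overline{f(x)}f(x')\bigr)dx\,dx'.
\eeq
A marginally outer trapped surface is stable if some positive outward displacement
does not decrease its null expansion \cite{AMS}. Together with the energy
condition this implies that the operator
\beq
\cL_{cl}\,\rho=-(p\rho')'-{w^2\over p}\rho+\bigl(K-\lambda-N|f|^2\bigr)\rho
\eeq
is non-negative on axisymmetric functions (Lemma 3.1 of \cite{BK}). This is the
property from which (\ref{classical}) is derived.

Now let $\bfL_i$ be the spin $k$ generators of $SU(2)$, and put
\beq
C=k(k+1)={N^2-1\over4}.
\eeq
The eigenvalues $m=-k,\ldots,k$ of $\bfL_3$ label the belts. The index
$x=-k+\frac12,\ldots,k-\frac12$ labels the circles between them, and $x=\pm N/2$
are the poles. We assume $N\ge2$; for $N=1$ there are no circles, $J=0$, and
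stability will just mean $\lambda+q\le1$. Consider $N\times N$ matrices with
\beq
[\bfL_3,\U]=\U,\qquad[\bfL_3,\V]=-\V,\qquad[\bfL_3,\K]=[\bfL_3,\F]=0,
\qquad\K=\K^\dagger .
\eeq
Then $\K$ and $\F$ are diagonal, with entries $K_m$ and $f_m$, while
$\U|x-\frac12\rangle=u_x|x+\frac12\rangle$ and
$\V|x+\frac12\rangle=v_x|x-\frac12\rangle$. Write
\beq
z_x:=u_xv_x=p_x+iw_x,\qquad z_{\pm N/2}:=0,
\eeq
and let $\bfH$ be the Hermitian part of $[\U,\V]$. We call these matrices a
{\it fuzzy horizon} if $p_x>0$ on every circle and
\beq
[\bfH,\U]=\K\U+\U\K,\qquad\Tr\K=N .
\eeq
The second equation is the Gauss--Bonnet theorem.\footnote{Classical regularity at
both poles also gives $\int xK\,dx=0$. Our upper bounds do not need the analogue
$\Tr(\K\bfL_3)=0$, and the horizons used to show that they are attained all
satisfy it. The results are the same whether or not it is imposed.}
The first is the symmetrically ordered form of $-p''=2K$, and reads
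\beq
2p_x-p_{x+1}-p_{x-1}=K_{x-1/2}+K_{x+1/2}.
\label{curv}
\eeq
The round fuzzy sphere is $\U=\bfL_+$, $\V=\bfL_-$, $\K={\bf 1}$. The charges and
angular momentum are defined by
\beq
Q_e+iQ_m=\ell\Tr\F,\qquad
{J\over\ell^2}={1\over N}\sum_xw_x+S,\qquad S:=\sum_{m<n}\im(\bar f_mf_n).
\label{charges}
\eeq
Here $\sum_x w_x=\im\Tr(\U\V)$, and $\ell^2S$ is the usual field angular momentum
of a row of dyons, one for each belt.

The use of shift matrices for surfaces of revolution is standard
\cite{Hyakutake,AHH}, and a different matrix curvature, built from an embedding,
is studied in \cite{AHH}. In those works $\V=\U^\dagger$. We drop this condition
in order to describe rotation, following the idea of \cite{DFMS} that normal
boosts complexify the unitary symmetry of a matrix sphere. The gauge
transformations which preserve the axis are
\beq
\U\to g\U g^{-1},\qquad\V\to g\V g^{-1},\qquad\rho\to g\rho g^\dagger,
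\eeq
where $g$ is diagonal and invertible and the Hermitian matrix $\rho$ is a normal
displacement. The derivatives $D\rho=\U\rho-\rho\V^\dagger$ and
$D'\rho=\V\rho-\rho\U^\dagger$ are covariant, and reduce to $[\bfL_\pm,\rho]$ on
the round sphere. We define the stability operator on diagonal matrices by
\beq
\cL\rho={1\over2}(DD'+D'D)\rho+{1\over2}(\K\rho+\rho\K)-\lambda\rho-N\F\rho\F^\dagger ,
\label{Ldef}
\eeq
and call the horizon {\it stable} if $\cL\rho\ge0$ for some diagonal $\rho>0$.
Other matter with non-negative energy would subtract a further term from
(\ref{Ldef}), so all our upper bounds would still apply.

We can always choose the gauge $u_x=v_x=\sqrt{z_x}$, so a horizon is determined up
to gauge by $(z_x,K_m,f_m)$. In this gauge
\beq
(\cL\rho)_m=\sum_\pm\bigl(p_{m\pm1/2}\,\rho_m-|z_{m\pm1/2}|\,\rho_{m\pm1}\bigr)
+(K_m-G_m)\rho_m,
\label{Lcomp}
\eeq
where
\beq
G_m:=\lambda+N|f_m|^2.
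\eeq
So $\cL$ is a real symmetric matrix. For $\rho>0$ and any real vector $\psi$,
\beq
\langle\psi,\cL\psi\rangle=\sum_m{(\cL\rho)_m\over\rho_m}\psi_m^2
+\sum_x|z_x|\rho_{x-1/2}\rho_{x+1/2}
\Bigl({\psi_{x+1/2}\over\rho_{x+1/2}}-{\psi_{x-1/2}\over\rho_{x-1/2}}\Bigr)^2 .
\eeq
Hence stability implies that $\cL$ is positive semi-definite. The converse also
holds, because the lowest eigenvector of (\ref{Lcomp}) is positive by the
Perron--Frobenius theorem. Complex conjugation of $z_x$ and $f_m$ preserves
stability and $Q^2$ and reverses $J$, so upper bounds on $J$ are bounds on $|J|$.

Every smooth classical horizon is a limit of fuzzy ones. Fix the classical data
and let $N\to\infty$ at fixed $\bar A$, so that $p/N^2$, $w/N$ and $\sqrt N f$ are
fixed smooth functions of $\mu=2x/N$. Let $K_m$ and $f_m$ be the averages of $K$
and $f$ over the $m$-th belt, put $w_x=w(x)$, and solve (\ref{curv}) for $p_x$.
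Then $\Tr\K=N$, the charges are exact, and $J$ converges to its classical value.
Since $p''''=O(N^{-2})$, the second difference of $p_x-p(x)$ is $O(N^{-2})$.
As $p_x-p(x)$ vanishes at the poles, comparison with $N^2/4-x^2$ gives
\beq
p_x=p(x)\bigl(1+O(N^{-2})\bigr)
\label{papprox}
\eeq
uniformly in $x$. Smoothness on the axis gives $w/p=O(1/N)$, and therefore
$|z_x|-p_x=w^2/2p+O(N^{-2})$. For a smooth function $\rho$ of $\mu$, sampled at
the centres of the belts, Taylor expansion of (\ref{Lcomp}) now yields
\beq
(\cL\rho)_m=(\cL_{cl}\,\rho)(m)+O(1/N)
\label{consistent}
\eeq
uniformly in $m$.

The non-commutative plane of \cite{Dolan} is still present, by the usual
semi-classical argument. Take the same sequence with $\ell$ fixed instead of
$\bar A$. If $2\pi r$ is the length of a circle of latitude, $re^{i\phi}$ is
represented by
$\X=(2\sqrt{\bar A}/N)\sum_x\sqrt{p_x}\,|x+\frac12\rangle\langle x-\frac12|$.
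On the $n$-th circle from a pole $p_x/N\to n$, so there $\X/2\ell$ becomes an
oscillator and $[\X,\X^\dagger]\to\pm4\ell^2$. At any other fixed latitude
$2m_0/N$, put $\epsilon=\sqrt{\bar A/p(m_0)}$. Orthonormal co-ordinates near
$\phi=0$ are ${\bf Y}_1=\epsilon(\bfL_3-m_0)$ and ${\bf Y}_2=(\X^\dagger-\X)/2i$.
On vectors with components $\chi(\epsilon(m-m_0))$, where $\chi(y)$ is smooth with
compact support, (\ref{papprox}) shows that they act as $y$ and
$-2i\ell^2\partial_y$ up to $O(N^{-1/2})$. At every point, and for every shape,
orthonormal co-ordinates therefore have limiting commutator of modulus
$2\bar a\hbar$, the value found in \cite{Dolan} for Schwarzschild.

\section{Rotating Black Holes}
\label{Rotating}

The classical proofs \cite{DainReiris,GJR,BK} use a test function which depends on
the metric, and then minimise a harmonic map energy. We shall use a test function
which is independent of the metric. This leads to an exact identity at finite $N$.

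Multiply (\ref{curv}) by $N^2/4-x^2$ and sum over $x$. This weight and $p_x$ both
vanish at the poles, so summation by parts gives $2\sum p_x$ on the left. On the
right the coefficient of $K_m$ is $2(C-m^2)$. Thus
\beq
\sum_xp_x=\sum_m(C-m^2)K_m .
\label{sumrule}
\eeq
For $b>0$ define
\beq
\Gamma_m=m^2+b^2,\qquad\psi_m=\sqrt{\Gamma_m},\qquad
s_x=x^2-{1\over4}+b^2,\qquad\zeta_x=s_x+ib .
\eeq
Since $\zeta_x=(x+\frac12-ib)(x-\frac12+ib)$, we have
\beq
\psi_{x-1/2}\psi_{x+1/2}=|\zeta_x|,\qquad\Gamma_{x-1/2}+\Gamma_{x+1/2}=2s_x+1 ,
\eeq
and (\ref{Lcomp}) gives
\beq
\langle\psi,\cL\psi\rangle=\sum_x\bigl[(2s_x+1)p_x-2|z_x\zeta_x|\bigr]
+\sum_m(K_m-G_m)\Gamma_m .
\eeq
Substituting $s_xp_x=\re(z_x\bar\zeta_x)-bw_x$ and using (\ref{sumrule}), we find
\begin{multline}
(C+b^2)\Tr\K-\sum_m\Gamma_mG_m-2b\sum_xw_x\\
=\langle\psi,\cL\psi\rangle+2\sum_x\bigl[|z_x\zeta_x|-\re(z_x\bar\zeta_x)\bigr].
\label{identity}
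\end{multline}
The condition $\Tr\K=N$ has not yet been used, which will matter in section
\ref{Charged}.

For a stable horizon the right-hand side is non-negative. If $\F=0$ and
$\Lambda=0$, this says $2bJ/\ell^2\le C+b^2$, and the choice $b=\sqrt C$ gives
\beq
J^2\le\ell^4\,k(k+1).
\label{neutral}
\eeq

We next find the equality cases, keeping $b$ and $G_m$ general for later use.
For a stable horizon the right-hand side of (\ref{identity}) vanishes exactly when
\beq
z_x=t_x\zeta_x\quad\hbox{with }t_x>0,\qquad\hbox{and}\qquad\cL\psi=0 .
\label{equality}
\eeq
Conversely (\ref{equality}) implies stability, because $\psi>0$. Put
$t_{\pm N/2}=0$. We have
$|z_{m\pm1/2}|\psi_{m\pm1}/\psi_m=t_{m\pm1/2}\Gamma_{m\pm1}$ and
$\Gamma_{m\pm1}-s_{m\pm1/2}=1\pm m$, so $\cL\psi=0$ becomes
\beq
K_m=G_m+(m+1)t_{m+1/2}-(m-1)t_{m-1/2}.
\label{Keq}
\eeq
Summing over $m$,
\beq
\Tr\K=\sum_mG_m+\sum_xt_x .
\label{trace}
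\eeq
With (\ref{Keq}) and $p_x=s_xt_x$, the curvature equation (\ref{curv}) is
equivalent to
\beq
\Gamma_{x+3/2}\,t_{x+1}+(1-2s_x)t_x+\Gamma_{x-3/2}\,t_{x-1}=-G_{x-1/2}-G_{x+1/2}.
\eeq
In terms of $y_x=\Gamma_{x-1/2}\Gamma_{x+1/2}\,t_x$ this is
\beq
{y_{x+1}-y_x\over\Gamma_{x+1/2}}-{y_x-y_{x-1}\over\Gamma_{x-1/2}}
+{2y_x\over\Gamma_{x-1/2}\Gamma_{x+1/2}}=-G_{x-1/2}-G_{x+1/2},
\label{yeq}
\eeq
with $y_{\pm N/2}=0$. Direct substitution shows that the homogeneous recurrence
has the two solutions
\beq
y_x=x\qquad\hbox{and}\qquad y_x=b^2+{1\over4}-x^2 .
\label{homog}
\eeq

Now take $G_m=0$ and $b^2=C$. By (\ref{homog}) the solutions which vanish at the
poles are $y_x=c\,(N^2/4-x^2)$. For these
\beq
t_{m+1/2}=c\Bigl({m+1\over\Gamma_{m+1}}-{m\over\Gamma_m}\Bigr),
\qquad\sum_xt_x={2ck\over k^2+C}={2c\over N},
\eeq
so (\ref{trace}) gives $\Tr\K=N$ precisely when $c=N^2/2$. There is therefore
exactly one stable vacuum horizon with $J=\ell^2\sqrt{k(k+1)}$. It has
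\beq
z_x={N^2\over2}\;{N^2/4-x^2\over x^2-\frac14+C-i\sqrt C},
\label{fuzzyKerr}
\eeq
with $K_m$ given by (\ref{Keq}), and $p_x>0$ because $C\ge3/4$. As $N\to\infty$,
\beq
{4p_x\over N^2}\to{2(1-\mu^2)\over1+\mu^2},
\eeq
which is the horizon metric of extremal Kerr.

\section{Charged Black Holes}
\label{Charged}

Now allow any $\F$ and $\Lambda$. Using $\sum m^2=NC/3$ and (\ref{charges}) in
(\ref{identity}), a stable horizon satisfies
\beq
{2bJ\over\ell^2}\le C\Bigl(1-{\lambda\over3}\Bigr)+b^2(1-\lambda)-W,
\qquad W:=\sum_m\Gamma_m|f_m|^2-2bS,
\label{JW}
\eeq
with equality exactly when (\ref{equality}) holds. We need the minimum of $W$ at
fixed $|\sum f_m|^2=Nq$.

This is supplied by a weighted form of the isoperimetric inequality for polygons
(compare \cite{FTT}), whose short proof we include. For $\theta,\theta'>0$ with
$\theta+\theta'<\pi$, and complex numbers $f,f'$, expanding the square verifies
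\begin{multline}
|f|^2\cot\theta+|f'|^2\cot\theta'-2\im(\bar ff')-|f+f'|^2\cot(\theta+\theta')\\
={\sin\theta\sin\theta'\over\sin(\theta+\theta')}
\left|{fe^{i\theta}\over\sin\theta}-{f'e^{-i\theta'}\over\sin\theta'}\right|^2 .
\end{multline}
Let $\theta_m>0$ be angles with sum $\Theta<\pi$, and put
$\Theta_m=\sum_{n\le m}\theta_n$. Apply the identity with $f=\sum_{n<m}f_n$,
$f'=f_m$, $\theta=\Theta_{m-1}$, $\theta'=\theta_m$, and add over $m>-k$. This gives
\beq
\sum_m|f_m|^2\cot\theta_m-2S\ge\Bigl|\sum_mf_m\Bigr|^2\cot\Theta .
\label{iso}
\eeq
By induction on $m$, all the squares vanish if and only if
\beq
f_m=f_*\,\sin\theta_m\;e^{i(2\Theta_m-\theta_m)}
\label{fopt}
\eeq
for a constant $f_*$. This constant is fixed by the charges, since then
$\sum f_m=f_*e^{i\Theta}\sin\Theta$.

We apply (\ref{iso}) with two sets of angles. The first is
\beq
\tilde\theta_m=\arctan{m+\frac12\over b}-\arctan{m-\frac12\over b},\qquad
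\vartheta:=\sum_m\tilde\theta_m=2\arctan{N\over2b}<\pi .
\eeq
Here $b\cot\tilde\theta_m=\Gamma_m-\frac14$ and $Nb\cot\vartheta=b^2-N^2/4$.
Since $\sum|f_m|^2\ge q$ by the Cauchy--Schwarz inequality,
\beq
W\ge q\Bigl(b^2-{N^2\over4}\Bigr)+{1\over4}\sum_m|f_m|^2\ge q(b^2-C).
\label{Wlow}
\eeq
Hence, for every $b>0$,
\beq
{|J|\over\ell^2}\le\Phi_0(b):={C(1-\lambda/3+q)+b^2(1-\lambda-q)\over2b}.
\eeq
The limits $b\to0$ and $b\to\infty$ show that both brackets are non-negative, and
in particular $\lambda+q\le1$. Taking the infimum over $b$, and using
$4\ell^4C=\bar A^2(1-1/N^2)$, proves (\ref{closed}).

The classical inequality follows. If $\cL_{cl}$ is non-negative, its lowest
eigenfunction is a smooth $\rho>0$ with $\cL_{cl}\,\rho\ge0$. Lower $\lambda$ by
any $\varepsilon>0$. By (\ref{consistent}) the approximating fuzzy horizons are
then stable for large $N$, and (\ref{closed}) gives (\ref{classical}) on letting
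$N\to\infty$ and then $\varepsilon\to0$.

The second set of angles is
\beq
\theta_m=\arctan{b\over\Gamma_m}.
\eeq
These satisfy $\theta_m<\tilde\theta_m$, so $\Theta<\pi$, and (\ref{iso}) shows
that the exact minimum of $W$ is $Nqb\cot\Theta$. With (\ref{JW}) and
(\ref{Wlow}) we obtain
\beq
{|J|\over\ell^2}\le\Phi(b)\le\Phi_0(b)\qquad\hbox{for all }b>0 .
\label{upper}
\eeq
Thus (\ref{exact}) is necessary. The minimising field (\ref{fopt}) has
\beq
G_m=\lambda+N^2q\,{\sin^2\theta_m\over\sin^2\Theta}.
\label{Gopt}
\eeq

It remains to show that (\ref{exact}) is attained when $\lambda\ge0$.
If $\lambda=q=0$, then (\ref{fopt}) forces $\F=0$ and section \ref{Rotating}
applies. If $\lambda+q=1$, then $\inf\Phi_0=0$. In this case stability requires
\beq
0\le\langle1,\cL1\rangle=2\sum_x(p_x-|z_x|)+N\Bigl(q-\sum_m|f_m|^2\Bigr),
\eeq
and both terms are non-positive. So $w_x=0$, $f_m$ is constant and $\cL1=0$,
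whence $K_m=G_m=1$. The only stable horizon is the uniformly charged round sphere,
and $J_{max}=0$ by (\ref{upper}).

Suppose then that $0<\lambda+q<1$. With $G_m>0$ given by (\ref{Gopt}), define
\beq
h(b)=\sum_m(b^2-m^2)G_m-N(b^2-C).
\eeq
We have $h(\sqrt C)>0$, because $C>k^2$. As $b\to\infty$ the angles $\theta_m$
become small and their ratios tend to one, so $G_m\to\lambda+q$ and
$h/b^2\to N(\lambda+q-1)<0$. Choose a zero $b>\sqrt C$ of $h$, and put
\beq
\beta={2(b^2-C)\over N}>0,\qquad
\eta^\pm_x=b^2+{1\over4}-x^2\pm\beta x
=\Bigl({N\over2}\pm x\Bigr)\Bigl({N\over2}+\beta\mp x\Bigr).
\eeq
By (\ref{homog}), $\eta^\pm$ solve the homogeneous recurrence. They are positive
on every circle, $\eta^\pm$ vanishes at $x=\mp N/2$, and
\beq
\eta^+_{x+1}\eta^-_x-\eta^+_x\eta^-_{x+1}=2\beta\,\Gamma_{x+1/2}\ne0 .
\eeq
The boundary value problem (\ref{yeq}) therefore has the unique solution
\beq
y_x={1\over2\beta}\sum_{x'}\eta^+_{\min(x,x')}\,\eta^-_{\max(x,x')}
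\bigl(G_{x'-1/2}+G_{x'+1/2}\bigr)>0 .
\label{green}
\eeq
Set $t_x=y_x/|\zeta_x|^2$ and $z_x=t_x\zeta_x$, and define $K_m$ by (\ref{Keq})
and $f_m$ by (\ref{fopt}). Then $p_x>0$, and (\ref{curv}) and (\ref{equality})
hold. To check the Gauss--Bonnet condition, note that the right-hand side of
(\ref{identity}) vanishes, while $\sum w_x=b(\Tr\K-\sum G_m)$ by (\ref{trace}).
So (\ref{identity}) reduces to
\beq
(b^2-C)\Tr\K=\sum_m(b^2-m^2)G_m ,
\eeq
and $h(b)=0$ gives $\Tr\K=N$.

We have constructed a stable horizon with $J=\ell^2\Phi(b)$. By (\ref{upper}) this
$b$ minimises $\Phi$, so $J=J_{max}$. Any other stable horizon with the same
charges and $J=J_{max}$ saturates (\ref{JW}) and (\ref{iso}) at the same $b$. It
therefore obeys (\ref{fopt}), (\ref{yeq}) and (\ref{Keq}), and coincides with this
one up to gauge.

All smaller values of $|J|$ occur as well. The off-diagonal entries of $\cL$ are
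non-positive, so stability is equivalent to $\langle\psi,\cL\psi\rangle\ge0$ for
all vectors $\psi\ge0$. For each such vector this expression is concave in
$(z_x,K_m,f_m)$. The defining equations of a horizon are linear in these
variables, so the stable horizons with given charges form a convex set. It
contains the uniformly charged round sphere, which has $\cL1=1-\lambda-q\ge0$ and
$J=0$. By continuity $J$ takes every value in $[0,J_{max}]$. Negative values are
obtained by complex conjugation, followed by a constant phase rotation of $\F$ to
restore the charges. This completes the proof of (\ref{exact}).

Finally we expand the result for $\Lambda=0$, fixed $0<q<1$ and large $N$.
Write $b=(N/2)\cot(\vartheta/2)$, with $\vartheta$ in a compact subset of
$(0,\pi)$. Up to relative errors $O(N^{-2})$ we have $\sin\theta_m=b/\Gamma_m$ and
$\tilde\theta_m-\theta_m=b/4\Gamma_m^2$. The midpoint rule then gives
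\beq
\vartheta-\Theta={\vartheta+\sin\vartheta\over8b^2}+O(N^{-4}),\qquad
{h(b)\over N^3}={q-\cos\vartheta\over4\sin^2(\vartheta/2)}+O(N^{-2}).
\eeq
So $h$ has a zero $b>\sqrt C$ with $\cos\vartheta=q+O(N^{-2})$. To relative order
$N^{-2}$ this is the minimum point $b^2=C(1+q)/(1-q)$ of $\Phi_0$. Moreover
\beq
2b(\Phi_0-\Phi)=q\Bigl[Nb(\cot\Theta-\cot\vartheta)-{1\over4}\Bigr]
={q\over4}\,{\vartheta/\sin\vartheta-\cos\vartheta\over1+\cos\vartheta}+O(N^{-2}).
\eeq
Since $\Phi_0=b(1-q)$ at its minimum, we find
\beq
{4J_{max}^2\over\ell^4}=(N^2-1)(1-q^2)
-{q(1-q)\over1+q}\Bigl({\arccos q\over\sqrt{1-q^2}}-q\Bigr)+O(N^{-2}).
\label{expansion}
\eeq
The classical value is $N^2(1-q^2)$.

In the same limit (\ref{green}) is a Riemann sum for the Green function of the
continuum form of (\ref{yeq}). With $\gamma=\mu^2+(1+q)/(1-q)$, it shows that
$16y_x/N^4$ tends to the solution $Y(\mu)$ of
\beq
\Bigl({Y'\over\gamma}\Bigr)'+{2Y\over\gamma^2}=-{8q\over(1-q)^2\gamma^2},
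\qquad Y(\pm1)=0 .
\eeq
This solution is $Y=2(1-\mu^2)/(1-q)$, and so
\beq
{4p_x\over N^2}\to{Y\over\gamma}={2(1-\mu^2)\over1+q+(1-q)\mu^2},
\eeq
which is the horizon metric of extremal Kerr--Newman \cite{GJR}.

\section{The Mass Spectrum}
\label{Spectrum}

Set $\Lambda=0$ and adopt the quantisation rules of \cite{Bekenstein,Dolan},
\beq
J^2=j(j+1)\hbar^2,\qquad
\nu:={Q^2\over\hbar}=\alpha n_e^2+{n_m^2\over4\alpha},
\label{rules}
\eeq
where $2j$, $n_e$ and $n_m$ are integers and $\alpha$ is the fine structure
constant. By (\ref{casimir}), a stable neutral horizon of spin $j$ exists if and
only if $j(j+1)\le\bar a^2k(k+1)$. For $\bar a=1$ this is exactly $j\le k$.

The value $\bar a=1$ is also the only one for which the fuzzy extremal Kerr
horizon has an allowed spin at every large $N$. That property requires
\beq
n_N:=\sqrt{\bar a^2(N^2-1)+1}
\eeq
to be an integer, namely $2j+1$. Now $n_N-\bar aN\to0$, so the integers
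$n_{N+1}-n_N$ tend to $\bar a$, which is therefore an integer. Then $n_N-\bar aN$
is an integer tending to zero. It vanishes for large $N$, and squaring gives
$\bar a=1$. With this value the extremal horizon has $j=k$ for every $k$.

Taking $\bar a=1$, the Christodoulou--Ruffini formula \cite{CR} gives the masses
of \cite{Dolan},
\beq
M^2={(N+\nu)^2+4j(j+1)\over4N}\,\hbar .
\label{mass}
\eeq
Such a level is carried by a stable fuzzy horizon if and only if $\nu\le N$ and
$\sqrt{j(j+1)}\le\inf\Phi$, with $q=\nu/N$. In particular (\ref{closed}) requires
\beq
(2k+1)^2\ge4j(j+1)+\nu^2+\Bigl(1-{\nu^2\over(2k+1)^2}\Bigr).
\label{newbound}
\eeq
The last term is absent from the bound in \cite{Dolan}. For example, when
$j=k\ge\frac12$ that bound admits any $\nu\le1$, whereas (\ref{newbound}) forces
$\nu=0$. With $\alpha\approx1/137$ this removes the levels with $j=k$, $n_m=0$ and
$1\le|n_e|\le11$, for every $k\ge\frac12$.

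Equation (\ref{mass}) implies
$M^4-Q^2M^2-J^2=(\bar A^2-Q^4-4J^2)^2/16\bar A^2$. Hence all the remaining levels
satisfy
\beq
M^4-Q^2M^2-J^2\ge{\hbar^4\over16\bar A^2}\Bigl(1-{Q^4\over\bar A^2}\Bigr)^2 .
\eeq
For $Q=0$ this is the modified Kerr bound proposed in \cite{Dolan}. It also shows
that, whatever the value of $\alpha$, classical extremality can be reached only
when $J=0$ and $Q^2=\bar A$.

\section{Conclusions}
\label{Conclusions}

A stable axisymmetric fuzzy horizon of any shape obeys the classical
area--angular momentum--charge inequality with the extra factor $1-1/N^2$.
For $\Lambda\ge0$ the allowed values of $J$, $Q_e$ and $Q_m$ are given exactly, at
every $N$, by $\lambda+q\le1$ and (\ref{exact}). The horizon with $J=J_{max}$ is
unique, and for $\Lambda=0$ its metric tends to that of extremal Kerr--Newman.
In vacuum it is given by (\ref{fuzzyKerr}), and with area quantum $4\pi l_P^2$ it
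has
\beq
J^2=k(k+1)\hbar^2={1\over4}(\bar A^2-\hbar^2).
\eeq

These are exact statements about the matrix geometry of section \ref{Distorted}.
That geometry is a model. It contains the round fuzzy sphere and has the correct
classical limit, but it has not been derived from a theory of quantum gravity, and
a different ordering in (\ref{Ldef}) could change the terms of relative order
$1/N^2$. The upper bounds do not, however, depend on the particular ordering
chosen for the curvature. Classically $\int(p+x^2K)\,dx$ is independent of the
shape. Suppose that a definition of $\K$ preserves this property and $\Tr\K=N$,
and gives $\K={\bf 1}$ on the round sphere. Evaluation on the round sphere then
gives $\sum p_x+\sum m^2K_m=NC$, which is all that the bounds require.

The quantisation rules (\ref{rules}) and the mass formula (\ref{mass}) remain
inputs, as they were in \cite{Dolan}, and are used only in section \ref{Spectrum}.
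We have not treated horizons without axial symmetry, and for $\Lambda<0$ we have
proved the upper bounds but not that they are attained.

\end{document}
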